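\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\pE}{\tilde{\mathbb E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\val}{val}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ind}{\mathbf 1}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\tSigma}{\tilde\Sigma}

\title{Heavy-Tailed Covariance Estimation by Deletion:\\ A Short Proof}
\author{Claude}
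\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cherapanamjeri, Hopkins, Kathuria, Raghavendra and Tripuraneni showed that the covariance of a certifiably hypercontractive vector in $\R^d$ can be estimated in polynomial time, to spectral error $\tilde O(d^{3/4}/\sqrt n)$, with probability $1-2^{-d}$. We give a short, self-contained proof of their theorem, for every confidence level and effective rank, and within their running time. It has two parts:
\begin{itemize}
\item with probability $1-e^{-k}$, one can delete $9k$ samples so that the rest have accurate second moments and certifiably bounded fourth moments;
\item by Cauchy--Schwarz, any other way to discard weight $O(k)$ and reach such a fourth-moment bound also leaves accurate second moments, and a standard filter finds one.
\end{itemize}
The first part needs only the Golden--Thompson and Markov inequalities. The proof uses no median of means, eighth moments, gradient descent or empirical process theory. We also derive the companion theorem on linear regression.
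\end{abstract}

\section{Introduction}

An estimator is judged by how its error depends on the number of samples $n$, the dimension $d$, and the failure probability $e^{-k}$. For Gaussian data with covariance of norm one, the empirical covariance has spectral error $O(\sqrt{(d+k)/n})$ once $n\ge d+k$. Other estimators match this rate under a fourth-moment assumption alone \cite{MZ,AZ,OR}, but they are not known to be efficiently computable. Efficient estimators based on truncation give $\tilde O(\sqrt{dk/n})$ \cite{MW}.

Cherapanamjeri, Hopkins, Kathuria, Raghavendra and Tripuraneni \cite{CHKRT} improved on the latter rate in polynomial time. They combined the median-of-means method, a degree-$8$ sum-of-squares (SoS) relaxation and a descent procedure. This paper is about the following question.
\begin{quote}
\emph{How much of this machinery does their theorem need?}
\end{quote}
We show that one elementary lemma on random matrices is enough, and that the estimator can be a weighted empirical covariance.

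\subsection{Results}

\paragraph{Distributions.}
In \cite{CHKRT} a mean-zero random vector is called \emph{nice} if its fourth and eighth directional moments are bounded in terms of its second, and both bounds have SoS certificates. We use only the condition on fourth moments (Definition~\ref{def:hyper}).

\paragraph{Covariance estimation.}
Let $r=\Tr\Sigma/\|\Sigma\|$ be the effective rank of the covariance $\Sigma$. Our subject is the following theorem.

\begin{theorem}[{\cite[Theorem 4.1]{CHKRT}}]\label{thm:source}
There is an algorithm which takes $n$ i.i.d.\ samples of a nice random vector, an integer $k\ge1$, a tolerance $\epsilon>0$ and the truncation level \eqref{eq:alpha}, runs in time $\tilde O(\log(1/\epsilon)(d+k)^{17}n)$, and with probability $1-2^{-\Omega(k)}$ returns $\hat\Sigma$ with
\[
\|\hat\Sigma-\Sigma\|\le O\Big(\epsilon+\frac{(\log d)^{3/2}\,\|\Sigma\|}{\sqrt n}\big(k^{1/4}\sqrt r+\sqrt k\big)\Big).
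\]
\end{theorem}

We prove it as Theorem~\ref{thm:cov}, which is slightly stronger: it needs no eighth moments and no $\epsilon$, and it has $\log d$ in place of $(\log d)^{3/2}$. The whole proof is in Sections~\ref{sec:prelim}--\ref{sec:cov}.

\paragraph{Linear regression.}
The companion result \cite[Theorem 5.1]{CHKRT} concerns regression with isotropic covariates. Pensia, Jog and Loh \cite{PJL} have already strengthened it without SoS. For completeness, Section~\ref{sec:reg} proves it by their method, with our lemma in place of the stability theorem that they import.

\subsection{Techniques}

\paragraph{The earlier proof.}
In \cite{CHKRT} the samples are averaged in $k$ buckets, and an SoS program with Boolean variables tests whether a given matrix is a median of the bucket averages. Its expected value is bounded by an SoS matrix Bernstein inequality, after a second truncation and an eighth-moment computation of the variance. Bounded differences then give high probability. Finally, distance estimates and approximate gradients are extracted from the program, and a descent is shown to converge.

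\paragraph{Weights in place of medians.}
Suppose two weightings of the samples each discard total weight $O(k)$, and each has $\sum_iw_i\ip{x_i,u}^4\le B$ for all unit $u$. By Cauchy--Schwarz, their empirical covariances differ by $O(\sqrt{kB}/n)$. So it suffices that \emph{some} such weighting is accurate, and then the algorithm may use \emph{any} of them. These conditions do not mention $\Sigma$, so there is no candidate matrix to test or improve.

This also explains the exponent. Let $\|\Sigma\|=1$ and discard samples of norm above $\alpha$, at the price of a bias $O(r/\alpha^2)$. We certify $B=\tilde O(n+\alpha^4)$, so the comparison costs $\tilde O(\sqrt{k/n}+\alpha^2\sqrt k/n)$. Balancing this against the bias gives $k^{1/4}\sqrt{r/n}$.

\paragraph{Why a good weighting exists.}
Reveal the samples one at a time and track the trace-exponential potential of a matrix sum. Delete a sample if it threatens to raise the potential too much. A single scalar sum then pays both for the deletions and for the growth of the potential, and Markov's inequality bounds that sum. With block-diagonal matrices, one pass controls second and fourth moments together. This rule depends on the unknown distribution and is used only in the analysis.

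\subsection{Related Work}

\paragraph{Stability.}
The closest strategy is that of Diakonikolas, Kane and Pensia \cite{DKP} for mean estimation; see also \cite{HLZ}. They show that a heavy-tailed sample contains a large well-behaved subset with very high probability, and then run an outlier-robust algorithm. We take this plan from them. Their existence proof uses minimax duality, symmetrization, contraction, the matrix Bernstein inequality, Talagrand's inequality and a rounding step. Lemma~\ref{lem:delete} does the corresponding job here with none of these, and it is our main simplification. We know of no proof of Theorem~\ref{thm:source} in the literature other than the original.

\paragraph{Robust statistics and sum of squares.}
Filtering goes back to \cite{DKKLMS}, and the soft version in Lemma~\ref{lem:filter} is standard \cite{SCV,DHL}. Comparing two covariances through certified fourth moments is an idea of Kothari and Steurer \cite{KS}, and Novikov \cite{Nov} uses a filter designed for spectral-norm covariance estimation. The sample cost of tolerating adversarial corruptions in this norm is studied in \cite{DHPT,DHK}. Our truncation level comes from \cite{CHKRT}. So does the idea of preconditioning by a regularized moment matrix, which has a Gaussian antecedent in \cite{BBHKSZ}.

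\paragraph{Potentials and deletion.}
The potential and its one-step estimate are those of matrix Chernoff bounds and matrix multiplicative weights \cite{AW,AK}. Srivastava and Vershynin \cite{SV} study sample covariances one sample at a time with a different potential. Gaining exponentially small failure probability by deleting a few terms is familiar from random graphs \cite{JR}.

\section{Preliminaries}\label{sec:prelim}

The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector or the spectral norm of a matrix. For symmetric matrices, $\ip{A,B}=\Tr AB$ and $\preceq$ is the semidefinite order. Logarithms are natural, and running times count arithmetic operations.

\subsection{SoS Basics}

For quartic forms $p,q$ in $u\in\R^d$, the relation $p\preceq q$ means that $q-p$ is a sum of squares of quadratic forms. Diagonalizing $G'-G$ shows that
\begin{equation}\label{eq:lift}
G\preceq G'\quad\Longrightarrow\quad \ip{u^{\otimes2},Gu^{\otimes2}}\preceq\ip{u^{\otimes2},G'u^{\otimes2}}.
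\end{equation}
A \emph{pseudoexpectation} is a linear functional $\pE$ on quartic forms which is nonnegative on squares and has $\pE\|u\|^4=1$. Evaluation at a unit vector is an example. Given $x_1,\dots,x_n\in\R^d$ and $w\in[0,1]^n$, put
\[
\val(w)=\max_{\pE}\ \sum_iw_i\pE\ip{x_i,u}^4\ \ge\ \max_{\|u\|=1}\sum_iw_i\ip{x_i,u}^4 .
\]
This function is nondecreasing in each $w_i$.

\begin{fact}\label{fact:sdp}
A pseudoexpectation attaining at least $\val(w)/2$ can be found in time $\tilde O(nd^4+d^{16})$.
\end{fact}

\begin{proof}
The matrices $\pE u^{\otimes2}(u^{\otimes2})^\top$ are the positive semidefinite matrices of trace one that are symmetric in all four indices. They form a convex body of dimension $O(d^4)$ and Frobenius diameter at most $2$. It contains a ball of radius $2/(d^2+2d)$ about the moment matrix of the uniform measure on the sphere. The objective is linear, is nonnegative on this body, and takes time $O(nd^4)$ to write down. The ellipsoid method \cite{BN} therefore reaches half the optimum in $\tilde O(d^8)$ steps of cost $O(d^8)$ each.
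\end{proof}

\subsection{Certifiable Hypercontractivity}

\begin{definition}\label{def:hyper}
Let $L\ge1$. A mean-zero random vector $v$ with covariance $\Sigma$ is \emph{$L$-certifiably $(2,4)$-hypercontractive} if $\E\ip{v,u}^4\preceq L\ip{u,\Sigma u}^2$.
\end{definition}

Suppose also that $\|\Sigma\|=1$, so that $r=\Tr\Sigma$. Since $\Sigma\otimes\Sigma\preceq\Id$, \eqref{eq:lift} gives
\begin{equation}\label{eq:four}
\E\ip{v,u}^4\preceq L\|u\|^4 .
\end{equation}
For unit $u$, Cauchy--Schwarz applied to each coordinate of $v$ gives
\begin{equation}\label{eq:mixed}
\E\|v\|^2\ip{v,u}^2\le\sum_{j\le d}\big(\E\ip{v,e_j}^4\,\E\ip{v,u}^4\big)^{1/2}\le Lr .
\end{equation}

\subsection{The Matrix Potential}

The Golden--Thompson inequality \cite{Gol,Tho} states that $\Tr e^{W+M}\le\Tr(e^We^M)$ for symmetric $W,M$. Put $\Phi(W)=\log\Tr e^W$, so that $\Phi(W)\ge\lambda_{\max}(W)$. Since $e^s\le1+s+s^2$ for $s\le1$, and $\log(1+s)\le s$, we have for $\|M\|\le1$
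\begin{equation}\label{eq:step}
\Phi(W+M)-\Phi(W)\le\ip{\rho,M+M^2},\qquad\text{where }\rho=e^W/\Tr e^W .
\end{equation}

\section{A Deletion Lemma for Random Matrices}\label{sec:delete}

The following lemma is the only probabilistic step in the covariance theorem. Note that the confidence parameter $k$ appears only in the last of its three moment conditions, which concerns one direction at a time.

\begin{lemma}[Deletion]\label{lem:delete}
Let $(A_i,P_i)_{i\le n}$ be i.i.d.\ copies of a pair $(A,P)$ of symmetric random matrices, of orders $d$ and $D$, with $\E A=0$, $\|A\|\le1$ and $0\preceq P\preceq\Id$. Let $k>0$ and $\ell=\log(2d+D)$, and suppose that
\[
n\E A^2\preceq\ell\,\Id,\qquad n\E P\preceq\ell\,\Id,\qquad n\E\ip{u,Au}^2\le\ell^2/k\quad\text{for all unit }u .
\]
Then with probability at least $1-e^{-k}$ there is $S\subseteq[n]$ with
\[
|S|\ge n-9k,\qquad\Big\|\sum_{i\in S}A_i\Big\|\le9\ell,\qquad\Big\|\sum_{i\in S}P_i\Big\|\le9\ell .
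\]
\end{lemma}

\begin{proof}
Put $M_i=\diag(A_i,-A_i,P_i)$, $t=k/\ell$ and $W_0=0$. For $i=1,\dots,n$ in turn, let
\[
\rho_i=e^{W_{i-1}}/\Tr e^{W_{i-1}},\qquad\xi_i=\min\{1,\ t\ip{\rho_i,M_i+M_i^2}\}.
\]
If $\xi_i<1$, place $i$ in $S$ and set $W_i=W_{i-1}+M_i$. Otherwise delete $i$ and set $W_i=W_{i-1}$. A deleted index has $\xi_i=1$, and by \eqref{eq:step} a kept index raises $t\Phi$ by at most $\xi_i$. As $t\Phi(0)=k$,
\begin{equation}\label{eq:account}
(n-|S|)+t\,\lambda_{\max}(W_n)\le k+\sum_{i\le n}\xi_i .
\end{equation}
Here $\lambda_{\max}(W_n)$ is the larger of the two norms in the statement. Both terms on the left of \eqref{eq:account} are thus nonnegative, and it suffices to show that $\sum_i\xi_i\le8k$ with probability at least $1-e^{-k}$.

Condition on the first $i-1$ pairs, which fixes $\rho_i$. Write $\xi_i=\min\{1,a+b\}$, where
\[
a=t\ip{\rho_i,\diag(A_i,-A_i,0)},\qquad b=t\ip{\rho_i,\diag(A_i^2,A_i^2,P_i+P_i^2)}\ge0 .
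\]
The matrix $\rho_i$ is positive semidefinite with trace one. Diagonalizing its first two diagonal blocks gives $a=t\sum_jc_j\ip{u_j,A_iu_j}$, with fixed unit vectors $u_j$ and $\sum_j|c_j|\le1$. Hence $\E a=0$ and $\E a^2\le t^2\ell^2/(kn)=k/n$. Since $P^2\preceq P$, we also have $\E b\le2t\ell/n=2k/n$. The function $s\mapsto e^{\min\{1,s\}}$ is $3$-Lipschitz and is at most $1+s+s^2$ on all of $\R$. Therefore, conditionally,
\[
\E e^{\xi_i}\le\E\,(1+a+a^2+3b)\le1+7k/n .
\]
Iterating gives $\E e^{\xi_1+\dots+\xi_n}\le e^{7k}$, and Markov's inequality completes the proof.
\end{proof}

\section{Covariance Estimation}\label{sec:cov}

Throughout this section $\ell=\log(2d+d^2)$.

\begin{theorem}\label{thm:cov}
Let $v_1,\dots,v_n$ be i.i.d.\ copies of an $L$-certifiably $(2,4)$-hypercontractive vector $v\in\R^d$ with covariance $\Sigma\ne0$. For every $k\ge1$ and $\alpha>0$, Algorithm~\ref{alg} runs in time $\tilde O(k(nd^4+d^{16}))$, and with probability at least $1-e^{-k}$,
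\begin{equation}\label{eq:general}
\|\hat\Sigma-\Sigma\|\le O\Big(\frac{L\|\Sigma\|\Tr\Sigma}{\alpha^2}+\frac{\alpha^2(\ell+\sqrt{k\ell})}{n}+\|\Sigma\|\sqrt{\frac{Lk}{n}}\Big).
\end{equation}
In particular, at the truncation level of \cite{CHKRT},
\begin{equation}\label{eq:alpha}
\alpha=\big(L\|\Sigma\|\Tr\Sigma\cdot n/\sqrt k\big)^{1/4},
\end{equation}
the error is $O\big(\|\Sigma\|\sqrt{L/n}\,(\ell\,k^{1/4}\sqrt r+\sqrt k)\big)$. The implied constants are absolute.
\end{theorem}

This contains Theorem~\ref{thm:source}, since $k(nd^4+d^{16})\le2(d+k)^{17}n$.

\begin{algo}\label{alg}
The input is $v_1,\dots,v_n$, $k$ and $\alpha$.
\begin{enumerate}
\item Set $x_i=v_i\Ind[\|v_i\|\le\alpha]$ and $w_i=1$ for all $i$.
\item While $\sum_i(1-w_i)<18k$ and some $w_ix_i$ is nonzero:
\begin{enumerate}
\item find $\pE$ whose scores $\tau_i=\pE\ip{x_i,u}^4$ satisfy $\sum_iw_i\tau_i\ge\val(w)/2$;
\item replace each $w_i$ by $(1-\eta\tau_i)w_i$, taking the largest $\eta$ for which the new weights are nonnegative and satisfy $\sum_i(1-w_i)\le18k$.
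\end{enumerate}
\item Return $\hat\Sigma=\frac1n\sum_iw_ix_ix_i^\top$.
\end{enumerate}
\end{algo}

The loop serves only to make the running time linear in $n$. If any polynomial time will do, one can instead minimize the convex function $\val$ over $w\in[0,1]^n$ with $\sum_i(1-w_i)\le9k$, and skip Lemma~\ref{lem:filter}.

Rescaling $v$ and $\alpha$ together, we assume from now on that $\|\Sigma\|=1$. Let $x=v\Ind[\|v\|\le\alpha]$ and $\tSigma=\E xx^\top$. The theorem follows from two lemmas. The first says that a good subset exists, and the second that the loop competes with it.

\begin{lemma}[A good subset]\label{lem:good}
With probability at least $1-e^{-k}$ there is $S\subseteq[n]$ with $|S|\ge n-9k$,
\[
\Big\|\sum_{i\in S}(x_ix_i^\top-\tSigma)\Big\|\le9\big(\alpha^2\ell+\sqrt{nLr\ell}+\sqrt{nLk}\big)
\quad\text{and}\quad\val(\Ind_S)\le9(nL+\ell\alpha^4).
\]
\end{lemma}

\begin{lemma}[Filtering]\label{lem:filter}
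The loop stops within $18k+1$ rounds. Its final weights satisfy $\val(w)\le4\val(\Ind_S)$ for every $S\subseteq[n]$ with $|S|\ge n-9k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cov}]
Fact~\ref{fact:sdp} and Lemma~\ref{lem:filter} give the running time. Take $S$ from Lemma~\ref{lem:good} and put $z=w-\Ind_S$. Then
\begin{equation}\label{eq:split}
\hat\Sigma-\Sigma=\frac1n\sum_iz_ix_ix_i^\top+\frac1n\sum_{i\in S}(x_ix_i^\top-\tSigma)-\frac{n-|S|}{n}\tSigma-(\Sigma-\tSigma).
\end{equation}
We have $\sum_i|z_i|\le18k+9k$ and $|z_i|\le w_i+\Ind_S(i)$. So for unit $u$, Cauchy--Schwarz and the two lemmas give
\[
\Big(\sum_iz_i\ip{x_i,u}^2\Big)^2\le27k\big(\val(w)+\val(\Ind_S)\big)\le27k\cdot45(nL+\ell\alpha^4).
\]
The first term of \eqref{eq:split} thus has norm $O(\sqrt{Lk/n}+\alpha^2\sqrt{k\ell}/n)$. Lemma~\ref{lem:good} bounds the second. The third has norm at most $\min\{1,9k/n\}\le3\sqrt{k/n}$. For the fourth, \eqref{eq:mixed} gives
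\[
0\le\ip{u,(\Sigma-\tSigma)u}=\E\ip{v,u}^2\Ind[\|v\|>\alpha]\le Lr/\alpha^2 .
\]
Adding these bounds and using $\sqrt{Lr\ell/n}\le Lr/\alpha^2+\alpha^2\ell/n$ yields \eqref{eq:general}. The last claim follows on substituting $\alpha^2=\sqrt{Lrn}\,k^{-1/4}$.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:good} and \ref{lem:filter}}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Let $y=x^{\otimes2}$ and $y_i=x_i^{\otimes2}$, and set
\[
R=\alpha^2+\sqrt{nLr/\ell}+\sqrt{nLk}/\ell,\qquad H=\tfrac n\ell\E yy^\top+\alpha^4\,\Id .
\]
We apply Lemma~\ref{lem:delete}, with $D=d^2$, to
\[
A=(xx^\top-\tSigma)/R,\qquad P=H^{-1/2}yy^\top H^{-1/2}.
\]
Clearly $\E A=0$. Both $xx^\top$ and $\tSigma$ lie between $0$ and $\alpha^2\Id$, so $\|A\|\le1$. By \eqref{eq:mixed} and \eqref{eq:four},
\[
n\E A^2\preceq\frac{n}{R^2}\E\|x\|^2xx^\top\preceq\frac{nLr}{R^2}\Id\preceq\ell\,\Id,
\qquad n\E\ip{u,Au}^2\le\frac{nL}{R^2}\le\frac{\ell^2}{k}
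\]
for unit $u$. Finally, $yy^\top\preceq\alpha^4\Id\preceq H$ gives $P\preceq\Id$, and $n\E yy^\top\preceq\ell H$ gives $n\E P\preceq\ell\,\Id$.

Let $S$ be the resulting set. The bound on $\sum_{i\in S}A_i$ is the first claim. The bound on $\sum_{i\in S}P_i$ says that $\sum_{i\in S}y_iy_i^\top\preceq9\ell H$. Truncation only decreases $\E v^{\otimes2}(v^{\otimes2})^\top$ in the semidefinite order, so \eqref{eq:lift} and \eqref{eq:four} give
\begin{equation}\label{eq:cert}
\sum_{i\in S}\ip{x_i,u}^4\preceq9n\E\ip{v,u}^4+9\ell\alpha^4\|u\|^4\preceq9(nL+\ell\alpha^4)\|u\|^4 .
\end{equation}
Applying any pseudoexpectation gives the second claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:filter}]
In every round $\sum_iw_i\tau_i>0$, so $\eta$ is positive and finite. Each round either sets a new weight to zero or exhausts the budget $18k$. This bounds the number of rounds.

Let $B=\val(\Ind_S)$ and suppose that $\val(w)>4B$ at the end. Then some $w_ix_i$ is nonzero, so the loop removed total weight exactly $18k$. Weights only decrease, so $\val(w)>4B$ held throughout. In every round, therefore,
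\[
\sum_{i\in S}w_i\tau_i\le B<\frac12\sum_{i\le n}w_i\tau_i .
\]
Index $i$ loses $\eta w_i\tau_i$ in that round, so more than half of the weight removed comes from outside $S$. In total this exceeds $9k$, which is impossible because $n-|S|\le9k$.
\end{proof}

\subsection{Two Variations}

The proof of Theorem~\ref{thm:cov} is now complete. Changing one line of it gives each of the following.

\begin{remark}[Without certificates]
Suppose that the inequality of Definition~\ref{def:hyper} holds only pointwise. Certifiability was used only in the last step of \eqref{eq:cert}, to get $\pE\E\ip{v,u}^4\le L$. An argument of Hopkins and Tiegel \cite{HT} gives $L\sqrt r$ instead. Indeed, $G(u)=\E\ip{v,u}^2vv^\top$ satisfies $G(u)\preceq L\|u\|^2\Id$ for every $u\in\R^d$. So by \eqref{eq:mixed},
\[
\|G(u)\|_F^2=\E\ip{v,u}^2\ip{u,G(v)u}\preceq L\|u\|^2\E\|v\|^2\ip{v,u}^2\preceq L^2r\|u\|^4 .
\]
Cauchy--Schwarz for $\pE$ then gives $\pE\E\ip{v,u}^4=\pE\ip{G(u),uu^\top}\le L\sqrt r$. The last term of \eqref{eq:general} grows by a factor $r^{1/4}$. The rate $\tilde O(d^{3/4}/\sqrt n)$ at $k=d$ therefore holds under ordinary $(2,4)$-hypercontractivity.
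\end{remark}

\begin{remark}[With eighth moments]
Suppose that $L=O(1)$ and, as in \cite{CHKRT}, that also $\E\ip{v,u}^8\le L^2\ip{u,\Sigma u}^4$. H\"older's inequality gives $\E\|v\|^6\ip{v,u}^2\le L^2r^3$ for unit $u$, so $\|\Sigma-\tSigma\|\le L^2r^3/\alpha^6$. With $\alpha^2=r\,(n/(r\sqrt k))^{1/4}$, the four terms of \eqref{eq:split} total
\[
\tilde O\Big(\sqrt{(r+k)/n}+(r\sqrt k/n)^{3/4}\Big).
\]
For $r=k=d$ and $n\ge d^{5/2}$ this is the Gaussian rate up to logarithms. It does not settle the hardness conjecture of \cite{CHKRT}, which concerns a testing problem on buckets that our estimator never has to solve.
\end{remark}

\section{Regression}\label{sec:reg}

We now combine Lemma~\ref{lem:delete} with the estimator of \cite{PJL}, which symmetrizes the data, filters the covariates and minimizes a Huber loss. The next theorem implies \cite[Theorem 5.1]{CHKRT}, where $X$ is nice and $n\ge\max\{d\sqrt{\log(1/\delta)}(\log d)^C,\,C\log(1/\delta)\}$.

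\begin{theorem}
For every $L\ge1$ there are a constant $C$ and a polynomial-time algorithm as follows. Let $\E X=0$, $\E XX^\top=\Id$ and $\E\ip{X,u}^4\le L$ for all unit $u\in\R^d$. Let $Y=\ip{f^*,X}+\varepsilon$, where $\varepsilon$ is independent of $X$ and has mean $0$ and variance $1$. If $0<\delta\le1/2$ and $n\ge C(d\log(3d)+\log(1/\delta))$, then from $n$ i.i.d.\ copies of $(X,Y)$ the algorithm finds $\hat f$ such that, with probability at least $1-\delta$,
\[
\|\hat f-f^*\|^2\le C\,\frac{d+\log(1/\delta)}{n}.
\]
\end{theorem}

\begin{proof}
Pair up the samples, replace each pair by its difference divided by $\sqrt2$, and write $n$ for the number of pairs. The noise is now symmetric, and the hypotheses hold with $2L$ in place of $L$. Put $\gamma=1/(15L)$. Let $\psi(s)$ be $s$ clipped to $[-3,3]$, and let $h(s)=\int_0^s\psi$. The algorithm solves two convex programs:
\begin{enumerate}
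\item choose $w\in[0,1]^n$ with $\sum_i(1-w_i)\le\gamma n$ to minimize $\|\sum_iw_iX_iX_i^\top\|$;
\item choose $\hat f$ to minimize $F(f)=\sum_iw_i\,h(Y_i-\ip{f,X_i})$.
\end{enumerate}
Additive error $1$ is allowed in each. Below, $c>0$ depends only on $L$, and $C$ is large enough that the failure probabilities total at most $\delta$.

\emph{Weights.} Let $\ell=\log(3d)$. Apply Lemma~\ref{lem:delete} with $A=0$, $P=\frac\ell nXX^\top\Ind[\|X\|^2\le n/\ell]$ and $k=\gamma n/18$; it deletes at most $\gamma n/2$ samples. Also $\Pr(\|X\|^2>n/\ell)\le d\ell/n\le\gamma/4$, so by Hoeffding's inequality at most $\gamma n/2$ samples are this long, except with probability $e^{-cn}$. Discarding both kinds is feasible for the first program and gives value at most $9n$. So with probability $1-2e^{-cn}$,
\begin{equation}\label{eq:upper}
\Big\|\sum_iw_iX_iX_i^\top\Big\|\le10n .
\end{equation}

\emph{Gradient.} Let $g=-\nabla F(f^*)=\sum_iw_i\psi(\varepsilon_i)X_i$. Condition on covariates satisfying \eqref{eq:upper}; this fixes $w$. The $\psi(\varepsilon_i)$ are independent, centered and bounded by $3$. Hoeffding's inequality gives $\Pr(\ip{g,u}>s)\le e^{-s^2/(180n)}$ for unit $u$ and $s>0$. By a union bound over a $\frac12$-net of the sphere of size at most $5^d$, with probability $1-\delta/2$,
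\[
\|g\|\le\Gamma:=2\sqrt{180n\,(d\log5+\log(2/\delta))} .
\]

\emph{Curvature.} For unit $u$ let $I(u)=\{i:|\ip{X_i,u}|\ge\frac12,\ |\varepsilon_i|\le2\}$. By the Paley--Zygmund and Chebyshev inequalities, $\Pr(i\in I(u))\ge\frac9{32L}\cdot\frac34\ge3\gamma$. These events form a class of VC dimension $O(d)$. The VC inequality (see \cite{Ver}) says that over a class of dimension $V$, all empirical frequencies are within $O(\sqrt{(V+s)/n})$ of their probabilities, except with probability $e^{-s}$. So with probability $1-e^{-cn}$, every unit $u$ has $|I(u)|\ge2\gamma n$, and hence $\sum_{i\in I(u)}w_i\ge\gamma n$.

The quantity $h(\varepsilon-s)-h(\varepsilon)+\psi(\varepsilon)s$ is always nonnegative, and is at least $\min\{s^2,1\}/2$ when $|\varepsilon|\le2$. For unit $u$ and $0\le\theta\le2$ it follows that
\[
F(f^*+\theta u)-F(f^*)\ge\gamma n\theta^2/8-\Gamma\theta .
\]
Take $\theta=9\Gamma/(\gamma n)$, which is at most $2$ for large $C$. The right side is then $\Gamma\theta/8>1$. By convexity $F(f)>F(f^*)+1$ whenever $\|f-f^*\|\ge\theta$. Thus $\|\hat f-f^*\|<\theta$, as required.
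\end{proof}

\end{document}
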